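\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nca}{\mathsf{NCA}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Simpler Labeling Schemes for Nearest Common Ancestors\\ through Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A labeling scheme for nearest common ancestors names the nodes of a rooted tree so that
the names of any two nodes determine the name of their nearest common ancestor. The best
known bound on the length of the names is $2.318\log n$. It follows from a theorem proved
in 2017 by Gawrychowski and Łopuszański, and independently by Kuhn, Panagiotou, and Su:
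one tree with at most $n^{2.318}$ nodes contains all rooted trees on $n$ nodes as
topological minors. Both proofs embed a tree in large pieces. The first uses a path
decomposition and a lemma on dominating sequences, and the second uses two separator
lemmas and universal trees with a marked leaf.

We give a proof that needs none of these tools. It places one node at a time, at a position
found by binary search on the possible subtree sizes. The proof takes about a page,
including all rounding, and also gives the known bound of $n^{1.894}$ for binary trees.
By recording the outcomes of the search we further obtain constant query time with labels
of $2.318\log n+\Oh(1)$ bits, where the earlier and longer argument gave
$2.318\log n+o(\log n)$.
\end{abstract}

\section{Introduction}

In a labeling scheme, the information about a graph is spread over its nodes, and a query
about two nodes must be answered from their two labels. We study the query that asks for
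the label of the nearest common ancestor (NCA) of two nodes in a rooted tree on $n$ nodes.
The cost of a scheme is the length of its longest label.

With a central data structure, linear space suffices for constant query time, as shown by
Harel and Tarjan~\cite{HT84}. For labels, Peleg~\cite{Peleg05} proved that
$\Theta(\log^2 n)$ bits are necessary and sufficient if the answer has to be an identifier
fixed in advance.\footnote{All logarithms are binary.} When the answer is itself a label,
Alstrup et al.~\cite{AGKR04} achieved $\Oh(\log n)$ bits. Alstrup, Halvorsen, and
Larsen~\cite{AHL14} then placed the optimum between $1.008\log n-\Oh(1)$ and
$2.772\log n+\Oh(1)$.

The current upper bound is due to Gawrychowski and Łopuszański~\cite{GL17} and,
independently, to Kuhn, Panagiotou, and Su~\cite{KPS17}; see also their joint
paper~\cite{GKLPS18}. They build a \emph{minor-universal} tree, into which every tree on
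$n$ nodes can be mapped with all NCAs preserved, and use its nodes as labels. Its size is
at most $n^{2.318}$, or $n^{1.894}$ if only binary trees have to be mapped. Related trees
were studied earlier by Young et al.~\cite{YCW99} and Hrubeš et al.~\cite{HWY10}.

The known proofs cut the input tree into large pieces, and so need a statement beyond
universality to fit the pieces together. In~\cite{GL17}, the tree is decomposed into
$\alpha$-heavy paths, and each path is embedded as a whole using a lemma of~\cite{HWY10}
on dominating sequences. In~\cite{KPS17}, the tree is cut at separators. The upper piece
then has a marked leaf whose image is prescribed, which calls for a second notion of
universality, with its own separator lemma and its own embedding argument. Marked leaves
are also used in the later $\Oh(n^2)$ construction for binary trees of Clifton et
al.~\cite{CCL23}.

\subsection{Our Results}

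In Section~\ref{sec:upper} we give a short, self-contained proof of both upper bounds:
for every $n\geq1$ there is a minor-universal tree with at most $n^{2.318}$ nodes for all
trees on at most $n$ nodes, and one with at most $n^{1.894}$ nodes for the binary ones.
The input tree is never decomposed. The induction only removes its root.

In Section~\ref{sec:decoding} we obtain constant query time at the price of $\Oh(1)$
extra bits, see Table~\ref{tbl:summary}. In~\cite{GL17}, constant time comes from a further
recursive decomposition in the style of Thorup and Zwick~\cite{TZ01}, with weighted codes,
a rank/select structure, and a lookup table in every label. We only need a fixed block
code. The additive constant is very large, so this is a theoretical gain.

We do not improve the exponents. We also do not revisit the lower bounds of~\cite{GL17},
and our decoder is specific to our trees, whereas the transformation in~\cite{GL17}
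applies to any minor-universal tree.

\begin{table}[t]
\centering
\begin{tabular}{l l l}
\hline
\textbf{Scheme} & \textbf{Label length} & \textbf{Query time}\\
\hline
Alstrup, Halvorsen, and Larsen~\cite{AHL14} & $3\log n$ & $\Oh(1)$\\
Kuhn, Panagiotou, and Su~\cite{KPS17} & $2.318\log n$ & $\Oh(\log^2 n)$\\
Gawrychowski and Łopuszański~\cite{GL17} & $2.318\log n+o(\log n)$ & $\Oh(1)$\\
Theorem~\ref{thm:decoding} & $2.318\log n+\Oh(1)$ & $\Oh(1)$\\
\hline
\end{tabular}
\caption{NCA labeling schemes with fast queries for general trees.}
\label{tbl:summary}
\end{table}

\subsection{Our Techniques}

The obvious way to build a minor-universal tree is to take a path $n,n-1,\ldots,1$ and
reserve node $s$ for the roots of trees of size $s$. The largest subtree below the root
continues along the path, and the others go into smaller universal trees attached to $s$.
Every node of the path then needs large attachments, and the size is superpolynomial
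(see~\cite{CCL23} for this recursion).

We keep this induction and use one observation. If the largest subtree below the root has
$h$ nodes, then the root can go to \emph{any} of $h+1,\ldots,s$. The number of choices,
$s-h$, exceeds the total size of the other subtrees. Thus a root that needs large
attachments has many choices, and only a few nodes of the path have to provide them. We
take the first choice probed by a binary search, and give large attachments to the nodes
that are probed early.

Our contribution is this argument rather than the resulting tree. Up to rounding and the
value of one parameter, the tree is that of~\cite{GL17,KPS17}, and the inequalities that
bound its size are theirs. So is the use of the fact that the $i$-th largest part of a
whole is at most a $1/i$ fraction of it. Representing an interval by its highest point in
a search tree is an old idea, found in the NCA algorithm of Schieber and
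Vishkin~\cite{SV88} and behind the alphabetic codes~\cite{GM59} used
in~\cite{AGKR04,AHL14}. The block code in Section~\ref{sec:decoding} follows
Tunstall~\cite{Tunstall67}.

\section{Preliminaries}

Trees are rooted and unordered. We write $|T|$ for the number of nodes of $T$, and $T^u$
for the subtree formed by $u$ and its descendants. In a binary tree, no node has more than
two children. For integers $a\leq b$, we write $(a,b]=\{a+1,\ldots,b\}$.

An \emph{embedding} of $T$ into $U$ is an injective map $f$ on the nodes such that
$f(\nca(u,v))=\nca(f(u),f(v))$ for all $u,v\in T$. It exists exactly when $T$ is a rooted
topological minor of $U$. Suppose that the subtrees rooted at the children of the root of
$T$ are embedded into subtrees rooted at distinct children of a node $p\in U$. Then
sending the root to $p$ gives an embedding of $T$, because all remaining pairs have the
root as their NCA in $T$, and their images have $p$ as their NCA in $U$.

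A tree $U$ is \emph{minor-universal} for a family of trees if every member embeds into
$U$. An \emph{NCA labeling scheme} for the family gives distinct binary strings $\ell(u)$
to the nodes of each member, so that one function, common to all members, maps $\ell(u)$
and $\ell(v)$ to $\ell(\nca(u,v))$. A minor-universal tree yields a scheme with
$\lceil\log|U|\rceil$ bits: number the nodes of $U$, and let $\ell(u)$ be the number of
$f(u)$.

\section{NCA Labeling Schemes and Minor-Universal Trees}
\label{sec:upper}

We begin with general trees, since the binary case only uses a part of the same
construction.

\subsection{General Trees}

Define the \emph{pivot} of a nonempty interval $(a,b]$ to be
\[
p=\begin{cases}
\lceil 2b/3\rceil & \text{if } a=0,\\
\lceil (a+b)/2\rceil & \text{if } a>0.
\end{cases}
\]
Starting from $(0,n]$, split every nonempty interval into $(a,p-1]$, its pivot $p$, and
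$(p,b]$. We call the nonempty intervals that arise \emph{ranges}. Each of $1,\ldots,n$ is
the pivot of exactly one range.

The tree $U_n$ consists of a path $n,n-1,\ldots,1$ rooted at $n$, called the \emph{spine},
with smaller trees attached. For every range $(a,b]$, of length $m=b-a$, we attach to its
pivot a copy of
\[
U_{\lfloor (m-1)/j\rfloor}\qquad\text{for each } j=1,\ldots,m-1,
\text{ omitting } j=1 \text{ if } a=0.
\]
We call this copy \emph{slot} $j$ of the pivot. For example, in $U_9$ the range $(0,9]$
has pivot $6$, with slots $U_4,U_2,U_2,U_1,U_1,U_1,U_1$, and the range $(6,9]$ has pivot
$8$, with slots $U_2,U_1$.

\begin{lemma}
\label{lem:embed}
Every tree $T$ on $s\leq n$ nodes embeds into $U_n^s$, the subtree of $U_n$ rooted at
spine node $s$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all $n$ at once. Let $T_1,T_2,\ldots$ be the subtrees rooted
at the children of the root of $T$, from largest to smallest. Let $h=|T_1|$, or $h=0$ if
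there are none. Take the shortest range $(a,b]$ that contains $(h,s]$, and let $m=b-a$.
Its pivot $p$ lies in $(h,s]$, as otherwise $(a,p-1]$ or $(p,b]$ would contain $(h,s]$.

Send the root of $T$ to $p$, which belongs to $U_n^s$. By induction, $T_1$ embeds into
$U_n^h$, which lies in the subtree of the child $p-1$ of $p$. Now let $i\geq2$.
\begin{itemize}
\item If $a=0$, then $T_1,\ldots,T_i$ together have at most $s-1\leq m-1$ nodes, so
$|T_i|\leq(m-1)/i$. We assign $T_i$ to slot $i$.
\item If $a>0$, then $T_2,\ldots,T_i$ together have at most $s-h-1\leq m-1$ nodes, so
$|T_i|\leq(m-1)/(i-1)$. We assign $T_i$ to slot $i-1$.
\end{itemize}
The assigned slot exists because $|T_i|\geq1$, and $T_i$ embeds into it by induction. The
subtrees use distinct children of $p$, so we have embedded $T$.
\end{proof}

It remains to count the nodes. Let $c=2.318$, $K=2.377$, and
$\zeta(c)=\sum_{j\geq1}j^{-c}$. We need two numerical facts:
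\begin{align}
\zeta(c)+2K\cdot2^{-c}&<K, \label{eq:inner}\\
\zeta(c)-1+(2/3)^c+K\cdot3^{-c}&<1. \label{eq:outer}
\end{align}
Both follow by substituting $2^{-c}<0.20055$, $3^{-c}<0.07835$, $(2/3)^c<0.39068$, and,
by convexity,
$\zeta(c)\leq\sum_{j=1}^{9}j^{-c}+\int_{9.5}^\infty x^{-c}\,dx<1.38400+0.03904$.

\begin{lemma}
\label{lem:size}
The spine nodes in a range $(a,b]$ of length $m$, together with their slots, comprise at
most $m^c$ nodes if $a=0$, and at most $Km^c$ nodes if $a>0$. In particular,
$|U_m|\leq m^c$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ at once. For $m=1$ there is just one node, so let
$m\geq2$. By induction, slot $j$ of the pivot has at most $(m/j)^c$ nodes. There is no
slot $m$, so we let the term $(m/m)^c=1$ account for the pivot itself.

If $a>0$, the pivot and its slots thus contribute at most $\zeta(c)m^c$. The two remaining
intervals have length at most $m/2$ and contribute at most $K(m/2)^c$ each. The total is
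at most $Km^c$ by~\eqref{eq:inner}.

If $a=0$, the pivot and its slots contribute at most $(\zeta(c)-1)m^c$. The interval
$(0,p-1]$ contributes at most $(2m/3)^c$, and $(p,b]$ at most $K(m/3)^c$. The total is at
most $m^c$ by~\eqref{eq:outer}.
\end{proof}

The two lemmas together prove the main theorem.

\begin{theorem}[\cite{GL17,KPS17}]
\label{thm:general}
For every $n\geq1$, the trees on at most $n$ nodes have a minor-universal tree with at
most $n^{2.318}$ nodes, and hence an NCA labeling scheme with labels of
$\lceil2.318\log n\rceil$ bits.
\end{theorem}

\subsection{Binary Trees}

Define $B_n$ by the same recursion with two changes. The pivot of $(0,b]$ is now
$\lceil0.7b\rceil$, and a pivot keeps only its first slot, if it has one: slot $2$ when
$a=0$, and slot $1$ when $a>0$. The proof of Lemma~\ref{lem:embed} does not depend on how
pivots are chosen, and for a binary $T$ it uses no other slot. So every binary tree on at
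most $n$ nodes embeds into $B_n$.

For the size, take $c=1.894$ and $K=2.17$, and repeat the induction of
Lemma~\ref{lem:size}. Let $m\geq2$. If $a>0$, the pivot and its slot have at most
$1+(m-1)^c\leq m^c$ nodes. If $a=0$, they have at most $1+k^c\leq(m/2)^c$ nodes, where
$k=\lfloor(m-1)/2\rfloor$. This last inequality is an equality for $m=2$, and for $m\geq3$
it follows from $(k+1/2)^c-k^c\geq1.5^c-1>1$. In place of~\eqref{eq:inner}
and~\eqref{eq:outer} we therefore need
\begin{equation}
\label{eq:binary}
1+2K\cdot2^{-c}<K
\qquad\text{and}\qquad
2^{-c}+0.7^c+K\cdot0.3^c<1.
\end{equation}
These hold because $2^{-c}<0.26907$, $0.7^c<0.50889$, and $0.3^c<0.10226$.

\begin{theorem}[\cite{GL17,KPS17}]
\label{thm:binary}
For every $n\geq1$, the binary trees on at most $n$ nodes have a minor-universal tree with
at most $n^{1.894}$ nodes, and hence an NCA labeling scheme with labels of
$\lceil1.894\log n\rceil$ bits.
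\end{theorem}

\section{Complexity of the Decoding}
\label{sec:decoding}

The proofs of Theorems~\ref{thm:general} and~\ref{thm:binary} are complete. We now add
constant query time, by choosing better names for the nodes of $U_n$. We work in the
word-RAM with multiplication and words of $\Omega(\log n)$ bits, where the highest and the
lowest set bit of a word can be found in constant time~\cite{FW93}.

The \emph{address} of a node $u\in U_n$ records a search for $u$ that starts in the range
$(0,n]$. Let the current range be $(a,b]$, with pivot $p$. If $u=p$, we stop. If $u$ lies
in slot $j$ of $p$, we write the number $j$ and restart the search in that slot. Otherwise
$u$ is, or lies in a slot of, a spine node in $(p,b]$ or in $(a,p-1]$. We write $\up$ or
$\down$, respectively, and move to that range. Distinct nodes have distinct addresses.

\begin{lemma}
\label{lem:address}
Let $x$ be the longest common prefix of the addresses of $u$ and $v$. If neither address
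continues with $\up$, then $\nca(u,v)$ has address $x$. If one does, then cutting it just
before its first number after $x$, if there is one, gives the address of $\nca(u,v)$.
\end{lemma}

\begin{proof}
Let $p$ be the pivot reached after $x$. In the first case, either one of $u,v$ is $p$ and
the other is a descendant of $p$, or they lie under distinct children of $p$. In the
second case, say that the address of $u$ continues with $\up$. Then $u$ is, or lies in a
slot of, a node $p'$ above $p$ on the same spine, while $v$ is in the subtree of $p$.
Hence $\nca(u,v)=p'$, and the run of arrows after $x$ leads to $p'$.
\end{proof}

To store addresses compactly, we read~\eqref{eq:inner} and~\eqref{eq:outer} as bounds on
sums of probabilities. By continuity, both remain strict when $c$ is replaced by some
$\gamma$ with $2<\gamma<2.318$. Give each letter of an address a probability that depends
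on the \emph{state}, that is, on whether the current range has $a=0$:
\[
\begin{array}{c|ccc}
\text{state} & \down & \up & j\\
\hline
a=0 & (2/3)^\gamma & K\cdot3^{-\gamma} & j^{-\gamma}\quad(j\geq2)\\
a>0 & 2^{-\gamma} & 2^{-\gamma} & j^{-\gamma}/K\quad(j\geq1)
\end{array}
\]
A state and a letter determine the next state, and both rows sum to at most $1-\delta$ for
some $\delta>0$. The probability of a word is the product over its letters. Let a range of
length $m$ have potential $m^\gamma$ if $a=0$, and $Km^\gamma$ otherwise. Each letter
multiplies the potential by at most its probability. The potential starts at $n^\gamma$
and ends at $1$ or more, so every address has probability at least $n^{-\gamma}$.

Next we make the alphabet finite. Spell every number $j$ larger than a constant $J$ as an
opening bracket, its binary digits, and a closing bracket. The opening bracket has
probability $\delta$ and leads to a third state. There, the two digits and the closing
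bracket have probability $1/3$ each, and the closing bracket leads to the state $a=0$. The
spelling of $j$ has probability at least $\delta\cdot3^{-\log j-2}$. Since
$\gamma>\log3$, this exceeds $j^{-\gamma}$ once $J$ is large enough. So addresses still
have probability at least $n^{-\gamma}$, and the probabilities in each state sum to at most
$1$. Each of them now lies in $[q,1-q]$ for a constant $q>0$.

Fix a large integer $t$. Cut an address into \emph{blocks} from left to right, ending a
block as soon as its probability is at most $2^{-t}$, or when the address ends. This gives
at most $1+(\gamma\log n)/t$ blocks. Each has probability at least $q2^{-t}$, and hence
$\Oh(t)$ letters. For a given starting state and length, the probabilities of all words
sum to at most $1$, so only $\Oh(t2^t)$ blocks are possible. Give every possible block,
together with its starting state, a distinct nonzero code of the same length
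$t+\Oh(\log t)$. One bit of the code is a \emph{flag}, set when some number begins inside
the block. The label is the concatenation of the codes, with the first block in the lowest
bits. For a large enough constant $t$, its length is
\[
\Bigl(1+\frac{\gamma\log n}{t}\Bigr)\bigl(t+\Oh(\log t)\bigr)\leq2.318\log n+\Oh(1).
\]

A label fits in $\Oh(1)$ words, and any operation on one or two blocks is a lookup in a
fixed table of constant size. So each of the following takes constant time.
\begin{enumerate}
\item \emph{Find the longest common prefix of two distinct spelled addresses.} The lowest
set bit of the XOR of the labels gives the first blocks that differ, where a missing block
counts as empty. A lookup gives the end of the prefix, the state there, and the next
letters.
\item \emph{Find the next or the previous beginning of a number.} Look in the current
block. If that fails, keep only the flags of the later or the earlier blocks, take the
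lowest or the highest set bit, and look in that block.
\item \emph{Cut an address at a given position.} Erase the later codes and shorten the
current block, erasing it if it becomes empty. As blocks are formed from left to right,
the result is the label of the prefix.
\end{enumerate}
To answer a query on two distinct labels, find their common prefix. If it ends in the
third state, the addresses first differ in two numbers, so by Lemma~\ref{lem:address} we
cut just before the last opening bracket of the prefix. Otherwise the prefix spells $x$,
and we apply Lemma~\ref{lem:address} directly.

The same argument applies to $B_n$, using~\eqref{eq:binary}, $K=2.17$, some
$\gamma<1.894$, and the ratios $0.7$ and $0.3$ in place of $2/3$ and $1/3$. Each state then
allows only one number, so nothing has to be spelled out.

\begin{theorem}
\label{thm:decoding}
Trees on at most $n$ nodes have an NCA labeling scheme with constant query time and labels
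of $2.318\log n+\Oh(1)$ bits. For binary trees, $1.894\log n+\Oh(1)$ bits suffice.
\end{theorem}

\end{document}
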